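\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\conn}{\mathcal{C}_{n,\Delta}}
\DeclareMathOperator{\dist}{dist}

\title{Metric dimension reduction modulus via lattice rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k_n^\alpha(\ell_\infty)$ be the least dimension in which every $n$--point metric space can be realized, with distortion at most $\alpha$, in a suitably chosen norm. Answering a question of Naor, Altschuler and Tikhomirov proved that for fixed $\beta>0$,
\[
k_n^\alpha(\ell_\infty)=\Theta\bigg(\frac{\log n}{\log(1+\frac{\alpha}{\log n})}\bigg)
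\quad\text{whenever }\beta\log n\le\alpha\le n.
\]
The upper bound was known before their work. We give a short, elementary proof of their lower bound, including its strong form for random regular graphs. Rounding a low--dimensional embedding to a lattice places the graph inside a sparse Cayley graph of an abelian group that does not depend on the norm. Counting walks shows that few graphs can be placed in this way.
\end{abstract}

\maketitle

\section{Introduction}

By Bourgain's theorem \cite{Bou85} and the Johnson--Lindenstrauss lemma \cite{JL84}, every $n$--point metric space embeds with distortion $O(\log n)$ into a Euclidean space of dimension $O(\log n)$. One may hope to save dimensions by fitting the norm to the metric space, or by accepting a larger distortion. The following quantity measures how much can be saved.

\begin{definition}[Metric dimension reduction modulus \cite{Nao18}]
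A metric space $(M,\rho)$ \emph{$\alpha$--embeds} into a normed space $X$ if some map $f:M\to X$ satisfies
\[
\rho(u,v)\le\|f(u)-f(v)\|\le\alpha\,\rho(u,v)\qquad\text{for all }u,v\in M.
\]
We write $k_n^\alpha(\ell_\infty)$ for the least $k$ such that each $n$--point metric space $\alpha$--embeds into some $k$--dimensional normed space.
\end{definition}

The notation reflects the fact that $\ell_\infty$ contains isometric copies of all finite metric spaces and all finite--dimensional normed spaces. The modulus was studied in \cite{Bou85,JLS87,LLR95,Mat96,ABN11,Nao17}, and \cite[Section 1.3]{Nao18} surveys these works. For logarithmic and larger distortion, the embeddings of Matou\v{s}ek and of Abraham, Bartal and Neiman give the following estimate.

\begin{theorem}[Upper bound \cite{Mat96,ABN11}; see \cite{Nao18}]\label{thm:upper}
For every $\beta>0$ there is $C_\beta>0$ such that, for all large $n$ and all $\alpha\in[\beta\log n,n]$,
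\[
k_n^\alpha(\ell_\infty)\le\frac{C_\beta\log n}{\log(1+\frac{\alpha}{\log n})}.
\]
\end{theorem}

For $\alpha=\Theta(\log n)$, nonlinear spectral gaps yield a lower bound of order $\log n/\log\log\log n$, and Naor \cite[Question 22]{Nao18} asked for the true order of growth. Altschuler and Tikhomirov answered the question by proving that Theorem~\ref{thm:upper} is sharp throughout its range.

\begin{theorem}[Altschuler--Tikhomirov \cite{AT25b}]\label{thm:main}
Fix $\beta>0$. For all large $n$ and all $\alpha\in[\beta\log n,n]$,
\[
k_n^\alpha(\ell_\infty)=\Theta\bigg(\frac{\log n}{\log(1+\frac{\alpha}{\log n})}\bigg),
\]
where the implied constants depend only on $\beta$.
\end{theorem}

This note gives a simpler proof. As in \cite{AT25b}, the upper bound is quoted from Theorem~\ref{thm:upper}, and the task is to prove the lower bound.

\subsection{Random regular graphs}
A connected graph $G$ is regarded as a metric space under its shortest--path distance $d_G$. The lower bound is attained by almost all regular graphs, and our argument recovers this stronger statement too.

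\begin{theorem}[Altschuler--Tikhomirov \cite{AT25b}]\label{thm:graphs}
Fix $\beta>0$ and $\Delta\ge3$. There is $c=c(\beta,\Delta)>0$ with the following property. Let $n$ be large with $\Delta n$ even, let $\alpha\in[\beta\log n,n]$, and put $k=k_n^\alpha(\ell_\infty)$. If $G$ is uniformly distributed among the connected $\Delta$--regular graphs on $[n]$, then
\[
\PP\big[\,G\text{ $\alpha$--embeds into some normed space of dimension at most }ck\,\big]\le n^{-n/6}.
\]
On the other hand, $G$ always $\alpha$--embeds into some normed space of dimension $k$.
\end{theorem}

\subsection{Technical overview}
We discuss the case $\alpha=\Theta(\log n)$, with dimension $d$ equal to a small multiple of $\log n$.

\subsubsection{Earlier methods}
Proving non--embeddability by counting goes back to \cite{Bou85,JLS87,Mat96}: one shows that embeddable graphs have short descriptions. A $\Delta$--regular graph carries about $\frac\Delta2n\log n$ units of information, while listing approximate positions of its vertices in a ball of radius $\alpha\log n$ costs on the order of $nd\log\log n$. This is too much, and the norm has to be described as well.

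In \cite{AT25b}, which builds on \cite{AT25a}, the norm is handled by Pisier's entropy bound for the Banach--Mazur compactum \cite{Pis15}. Embeddings are then divided into clustered and sparse ones. The sparse ones are discretized by a multiscale net, built around randomly sampled seeds and adapted to the local density of the points.

\subsubsection{Our approach}
We work at one scale and record differences instead of positions. Every normed space contains a lattice that is both a good packing and a good covering. Round the embedding to such a lattice, at a scale equal to a small multiple of $\log n$. The edge vectors then take only $e^{O(d)}$ values, and few vertices share a lattice point. Since all lattices of rank $d$ are isomorphic as groups, the norm can now be forgotten. What remains is a copy of the graph inside a Cayley graph, of degree at most $n^{1/10}$, of one fixed finite abelian group. The graph is then determined up to isomorphism by the increments of a walk through all its edges, and there are too few possible sequences of increments.

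\subsubsection{Origin of the ingredients}
The lattice is due to Rogers \cite{Rog50}. Bounded degree and non--contraction are used to rule out clusters just as in \cite{AT25b}. Storing rounded displacements in place of positions is a familiar device in metric compression; see Indyk and Wagner \cite{IW17}. Encoding a connected graph by a walk is folklore. Our counting step is a crude relative of a theorem of Alon, Benjamini, Zakharov and Zhukovskii \cite{ABZZ25}: with high probability, every injection of a random $\Delta$--regular graph into any abelian group has $\Omega(n^{1-2/\Delta})$ distinct sums along the edges. We need only one finite group, which makes the count immediate. The contribution of this note is the reduction from embeddings to that count.

\subsection{Notation}
Logarithms are natural, $[n]=\{1,\dots,n\}$, and $\ZZ_q=\ZZ/q\ZZ$. The degree bound $\Delta\ge3$ is fixed and $n\to\infty$. We write $\conn$ for the set of connected simple graphs on $[n]$ with maximum degree at most $\Delta$.

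\section{Preliminaries}

\subsection{The number of regular graphs}

\begin{lemma}[\cite{BC78,Wor81}]\label{lem:regular}
If $\Delta n$ is even, then the number of $\Delta$--regular graphs on $[n]$ is
\[
(1+o(1))\,e^{(1-\Delta^2)/4}\,\frac{(\Delta n)!}{(\Delta n/2)!\;2^{\Delta n/2}\,(\Delta!)^n},
\]
and all but an $o(1)$ fraction of them are connected.
\end{lemma}

Since $(\Delta n)!/(\Delta n/2)!\ge n^{\Delta n/2}$, there are at least $n^{\Delta n/2}e^{-O(n)}$ connected $\Delta$--regular graphs on $[n]$. Nothing else about random graphs is needed.

\subsection{Lattices in normed spaces}
A \emph{lattice} in a finite--dimensional space is the set of integer combinations of a basis. Call it \emph{$r$--separated} if all its nonzero vectors have norm at least $r$. The next lemma is a weak form of a theorem of Rogers, and we include the standard proof.

\begin{lemma}[Rogers \cite{Rog50}]\label{lem:lattice}
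For every finite--dimensional normed space $X$ and every $r>0$, there is an $r$--separated lattice $\Lambda\subset X$ such that each point of $X$ is within distance $2r$ of a point of $\Lambda$.
\end{lemma}

\begin{proof}
A large dilate of any lattice is $r$--separated. Every $r$--separated lattice has covolume at least the volume of a ball of radius $r/2$. So we may choose an $r$--separated $\Lambda$ whose covolume is less than twice the infimum over all such lattices.

Every $z\in\frac12\Lambda$ satisfies $\dist(z,\Lambda)<r$, for otherwise $\Lambda\cup(z+\Lambda)$ would be an $r$--separated lattice of half the covolume. Let $\mu=\sup_{x\in X}\dist(x,\Lambda)<\infty$. By scaling, each point of $X$ is within $\mu/2$ of $\frac12\Lambda$. Hence $\mu\le\mu/2+r$, that is, $\mu\le2r$.
\end{proof}

\section{Rounding to a lattice}

Set
\[
t:=\frac{\log n}{20\log(\Delta+1)},\qquad m:=\lfloor n^{1/20}\rfloor .
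\]
We consider distortions $\alpha\ge1$ and integers $d\ge1$ such that
\begin{equation}\label{eq:condition}
\Big(9+\frac{8\alpha}{t}\Big)^d\le n^{1/20}.
\end{equation}

\begin{definition}[Labelling]
Let $\Gamma$ be an abelian group. A \emph{$D$--labelling} of a graph $G$ in $\Gamma$ is an injection $g$ from the vertices of $G$ to $\Gamma$ such that $g(u)-g(v)$ takes at most $D$ values as $(u,v)$ ranges over ordered pairs of adjacent vertices.
\end{definition}

\begin{proposition}[From embeddings to labellings]\label{prop:round}
Assume \eqref{eq:condition}. If $G\in\conn$ $\alpha$--embeds into a $d$--dimensional normed space, then $G$ has an $m^2$--labelling in the group $(\ZZ_{n^2})^d\times\ZZ_m$.
\end{proposition}

\begin{proof}
Let $f:[n]\to X$ be the embedding, and let $\Lambda$ be given by Lemma~\ref{lem:lattice} with $r=t/4$. For each vertex $v$, choose $y(v)\in\Lambda$ with $\|y(v)-f(v)\|\le t/2$. Then
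\begin{equation}\label{eq:rounded}
d_G(u,v)-t\le\|y(u)-y(v)\|\le\alpha\,d_G(u,v)+t\qquad\text{for all }u,v\in[n].
\end{equation}

\emph{Edges have few differences.} If $u$ and $v$ are adjacent, then $y(u)-y(v)$ belongs to
\[
S:=\{z\in\Lambda:\|z\|\le\alpha+t\}.
\]
The open balls of radius $t/8$ centered at the points of $S$ are disjoint and lie in a ball of radius $\alpha+9t/8$. Comparing volumes gives $|S|\le(9+8\alpha/t)^d$, so $|S|\le m$ by \eqref{eq:condition}.

\emph{Fibers are small.} If $y(u)=y(v)$, then $d_G(u,v)\le t$ by \eqref{eq:rounded}. At most $(\Delta+1)^t=n^{1/20}$ vertices are within graph distance $t$ of a given vertex. So each fiber of $y$ has at most $m$ elements, and there is a map $\chi:[n]\to\ZZ_m$ that is injective on every fiber.

\emph{Reduction modulo $n^2$ creates no new collisions.} Condition \eqref{eq:condition} implies $\alpha+t<nt/4$. Thus $\|y(u)-y(v)\|\le n(\alpha+t)<n^2t/4$ for all $u,v$, whereas nonzero vectors of $n^2\Lambda$ have norm at least $n^2t/4$.

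It follows that
\[
g(v):=\big(y(v)+n^2\Lambda,\ \chi(v)\big)
\]
defines an injection into $(\Lambda/n^2\Lambda)\times\ZZ_m\cong(\ZZ_{n^2})^d\times\ZZ_m$. Its differences along edges take at most $|S|\,m\le m^2$ values.
\end{proof}

\section{Non--embedding by counting}

\subsection{Few graphs have a labelling}

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a finite abelian group, and let $D\ge1$ and $n\ge2$ be integers. At most $n!\,|\Gamma|^D D^{\Delta n}$ graphs in $\conn$ have a $D$--labelling in $\Gamma$.
\end{lemma}

\begin{proof}
Let $g$ be a $D$--labelling of $G\in\conn$. Doubling every edge of $G$ gives an Eulerian multigraph with at most $\Delta n$ edges. Prolonging an Euler tour if necessary, we obtain a walk $v_0,v_1,\dots,v_{\Delta n}$ in $G$ that uses every edge. Consider its increments
\[
z_i:=g(v_i)-g(v_{i-1}),\qquad 1\le i\le\Delta n.
\]
They take at most $D$ values. The sequence $(z_i)$ is therefore specified by a list of $D$ elements of $\Gamma$ together with a position in the list for each $i$. This leaves at most $|\Gamma|^DD^{\Delta n}$ possibilities.

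The sequence $(z_i)$ determines $G$ up to isomorphism. Indeed, put $w_0=0$ and $w_i=z_1+\dots+z_i$. As $g$ is injective, $v\mapsto g(v)-g(v_0)$ is an isomorphism from $G$ onto the graph with vertices $w_i$ and edges $\{w_{i-1},w_i\}$. Finally, an isomorphism class contains at most $n!$ graphs on $[n]$.
\end{proof}

\subsection{Proof of the main results}

\begin{theorem}[Few graphs embed]\label{thm:few}
For all large $n$, and all $\alpha$ and $d$ satisfying \eqref{eq:condition}, at most $n^{(1+\Delta/10)n}$ graphs in $\conn$ $\alpha$--embed into some normed space of dimension at most $d$.
\end{theorem}

\begin{proof}
Enlarging the target space, we may take its dimension to be exactly $d$. Apply Proposition~\ref{prop:round} and Lemma~\ref{lem:count} with $\Gamma=(\ZZ_{n^2})^d\times\ZZ_m$ and $D=m^2\le n^{1/10}$. By \eqref{eq:condition} we have $d\le\log n$, so
\[
|\Gamma|^D\le n^{(2\log n+1)\,n^{1/10}}=e^{o(n)}.
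\]
Since $n!=n^ne^{-n+o(n)}$, we get $n!\,|\Gamma|^DD^{\Delta n}\le n^n\cdot n^{\Delta n/10}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:graphs}]
Put
\[
x:=1+\frac{\alpha}{\log n},\qquad A:=160\log(\Delta+1),\qquad K:=1+\frac{\log A}{\log(1+\beta)}.
\]
Because $x\ge1+\beta$, we have $9+8\alpha/t\le Ax\le x^K$. So \eqref{eq:condition} holds for every positive integer
\[
d\le d_*:=\frac{\log n}{20K\log x}.
\]
Let $\Delta n$ be even and let $G$ be a uniformly random connected $\Delta$--regular graph on $[n]$. By Theorem~\ref{thm:few} and Lemma~\ref{lem:regular}, the probability that $G$ $\alpha$--embeds into some normed space of dimension at most $d_*$ is at most
\begin{equation}\label{eq:prob}
n^{(1+\Delta/10)n}\cdot n^{-\Delta n/2}e^{O(n)}\le n^{-n/5}e^{O(n)}\le n^{-n/6}.
\end{equation}
Here we used $\Delta\ge3$. (If $d_*<1$, the probability is zero.)

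Taking $\Delta=4$, which is allowed for every $n$, we obtain $k_n^\alpha(\ell_\infty)>d_*$. Together with Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:main}.

For general $\Delta$, Theorem~\ref{thm:upper} gives $k_n^\alpha(\ell_\infty)\le20KC_\beta\,d_*$. So \eqref{eq:prob} proves the first assertion of Theorem~\ref{thm:graphs} with $c=1/(20KC_\beta)$. The second assertion holds by the definition of $k_n^\alpha(\ell_\infty)$.
\end{proof}

\begin{remark}
The lower bound in Theorem~\ref{thm:main} does not even require Lemma~\ref{lem:regular}. Any two orderings of $[n]$ define two Hamilton paths, whose union lies in $\mathcal C_{n,4}$. A given graph arises from at most $(n4^n)^2$ pairs of orderings. Hence $|\mathcal C_{n,4}|\ge(n!)^2/(n4^n)^2=n^{2n-o(n)}$, which exceeds the bound $n^{7n/5}$ of Theorem~\ref{thm:few}.
\end{remark}

\medskip
\noindent\textbf{Smaller distortion.}
Condition \eqref{eq:condition} forces $d=O(\log n)$, so the method cannot give lower bounds of larger order. In particular, it does not settle the problem, posed in \cite{AT25b}, of determining $k_n^\alpha(\ell_\infty)$ for $\alpha$ between $\log n/\log\log n$ and $\log n$.

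\end{document}
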